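\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Rdb}{\mathbb{R}}
\newcommand{\Aw}{{\mathcal A}(\omega)}

\begin{document}

\title[Weak compactness in convolution operator algebras]{Weak compactness and factorization through Hilbert space in convolution operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Almus, Blecher and Read showed that certain staircase weights on the half-line give commutative, radical, approximately unital operator algebras which are weakly compact but not compact. We give a short proof of their theorem in full. By the Cauchy--Schwarz inequality, the Hilbert space on which such an algebra acts is itself a convolution algebra. It follows that a dense set of the multiplication operators factor through this Hilbert space.
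\end{abstract}

\maketitle

\section{Introduction}

By an operator algebra we mean a norm closed subalgebra of $B(H)$, where $H$ is a Hilbert space. Such an algebra $A$ is called {\em compact} (resp.\ {\em weakly compact}) if the map $x \mapsto axa$ on $A$ is compact (resp.\ weakly compact) for every $a \in A$. Almus, Blecher and Read \cite[Theorem 6.4]{ABR} separated these two properties by a family of commutative nonreflexive examples, built from convolution operators on a weighted space $L^2(\omega)$. This note has one aim, which is to give a simpler proof of their theorem (Theorem \ref{main} below).

The hard part of the theorem is the weak compactness. In \cite[Lemmas 6.5--6.7]{ABR} this is reached through the Arzel\`a--Ascoli theorem, estimates for the block matrices of operators in the weak* closure of the algebra, and a gliding hump construction. We need none of these steps. The point is that for the weights in question, convolution by a {\em vector} in $L^2(\omega)$ is an {\em operator} in the algebra. So to multiply an operator $x$ by convolution by $f$, one may first apply $x$ to the vector $f$, and then view the resulting vector as an operator. This factors the multiplication through a Hilbert space.

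The inequality which makes $L^2(\omega)$ a convolution algebra is classical. It goes back to Wermer \cite{Wer} (see also \cite{KM}, and \cite[Theorem 1.1]{MR} for the discrete case), and we include its proof. The closest earlier argument that we know is in \cite[Section 3]{BRw}. There Blecher and Read use a weighted $\ell^2$ convolution algebra, or equivalently a strictly cyclic weighted shift \cite{Sh}, as an example of a weakly compact operator algebra. That algebra is unital, and is weakly compact because it is isomorphic to a Hilbert space. Proposition \ref{fac} is a nonunital counterpart, in which the algebra need not be reflexive.

In Section 2 we prove the factorization for a general class of weights. In Section 3 we check that the weights of \cite{ABR} are in this class, and we prove the remaining assertions of the theorem directly. The arguments there for noncompactness and nonreflexivity are adapted from \cite{ABR}, and the others are standard in the theory of weighted convolution algebras (cf.\ \cite[Section 4.7]{Dal}). No result of \cite{ABR} is assumed.

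We close this section with some notation and background. We abbreviate `contractive approximate identity' to {\em cai}, and call an algebra with a cai {\em approximately unital}. A commutative Banach algebra is {\em radical} iff it has no characters. We will use the following textbook facts \cite[Section VI.4]{DS}. A bounded operator which factors through a reflexive space is weakly compact; the weakly compact operators on a Banach space $X$ form a norm closed ideal in $B(X)$; and $T \in B(X)$ is weakly compact iff $T^{**}(X^{**}) \subset X$.

\section{General facts about weighted convolution algebras}

A {\em weight} is a measurable function $\omega : \Rdb_+ = [0,\infty) \to (0,\infty)$ such that $\omega(0) = 1$ and $\omega(s+t) \leq \omega(s) \omega(t)$ for $s, t \geq 0$. We consider only weights for which $\omega$ and $1/\omega$ are bounded on bounded intervals. For $p = 1, 2$ let $L^p(\omega)$ be the space of measurable $f$ on $\Rdb_+$ with
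$$\Vert f \Vert_p = \Big( \int_0^\infty |f(t)|^p \, \omega(t)^p \, dt \Big)^{1/p} < \infty .$$
The space $C_c$ of continuous functions with compact support in $(0,\infty)$ is dense in both of these spaces. Write
$$(M_f h)(t) = (f * h)(t) = \int_0^t f(s) \, h(t-s) \, ds .$$
Since $|f * h| \, \omega \leq |f \omega| * |h \omega|$, Young's inequality shows that $L^1(\omega)$ is a commutative Banach algebra, and that $f \mapsto M_f$ is a homomorphism from it into $B(L^2(\omega))$ with
\begin{equation} \label{young}
\Vert M_f \Vert \leq \Vert f \Vert_1 .
\end{equation}
Following \cite[Section 5]{BR} and \cite{ABR}, let $\Aw$ be the norm closure of the range of this homomorphism. It is a commutative operator algebra, and $\{ M_f : f \in C_c \}$ is dense in it by (\ref{young}).

We say that $\omega$ satisfies {\em Wermer's condition} if there is a constant $C > 0$ with
\begin{equation} \label{wer}
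\int_0^t \Big( \frac{\omega(t)}{\omega(s) \, \omega(t-s)} \Big)^2 \, ds \leq C^2 , \qquad t \geq 0 .
\end{equation}

\begin{lemma} \label{cs}
If $\omega$ satisfies Wermer's condition, then $g \mapsto M_g$ is a bounded linear map from $L^2(\omega)$ into $\Aw$.
\end{lemma}

\begin{proof}
For $g, h \in L^2(\omega)$, the Cauchy--Schwarz inequality gives
\begin{align*}
\omega(t)^2 \, |(g * h)(t)|^2
&= \Big| \int_0^t \frac{\omega(t)}{\omega(s) \, \omega(t-s)} \, (g \omega)(s) \, (h \omega)(t-s) \, ds \Big|^2 \\
&\leq C^2 \, \big( |g \omega|^2 * |h \omega|^2 \big)(t) .
\end{align*}
Integrating in $t$ we obtain $\Vert g * h \Vert_2 \leq C \Vert g \Vert_2 \Vert h \Vert_2$. That is, $\Vert M_g \Vert \leq C \Vert g \Vert_2$. Since $M_g \in \Aw$ for $g$ in the dense subspace $C_c$, the same holds for all $g \in L^2(\omega)$.
\end{proof}

\begin{proposition} \label{fac}
If $\omega$ satisfies Wermer's condition, then the map $T_a : x \mapsto xa$ is weakly compact on $\Aw$ for every $a \in \Aw$. Hence $\Aw$ is weakly compact, and is an ideal in its bidual.
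\end{proposition}

\begin{proof}
Fix $f \in C_c$. For $x \in \Aw$ let $x(f) \in L^2(\omega)$ be the value of the operator $x$ at the vector $f$. Then
\begin{equation} \label{key}
x \, M_f = M_{x(f)} , \qquad x \in \Aw .
\end{equation}
Indeed, if $x = M_g$ with $g \in C_c$ then both sides equal $M_{g * f}$, and both sides are norm continuous in $x$ by Lemma \ref{cs}. Thus $T_{M_f}$ is the composition of the bounded maps
$$\Aw \xrightarrow{\ x \, \mapsto \, x(f) \ } L^2(\omega) \xrightarrow{\ g \, \mapsto \, M_g \ } \Aw ,$$
and so it is weakly compact. These $M_f$ are dense in $\Aw$, and $\Vert T_a - T_b \Vert \leq \Vert a - b \Vert$. Hence every $T_a$ is weakly compact, and so is $T_a^2 : x \mapsto axa$. Finally, since $\Aw$ is commutative, for either Arens product we have $a \eta = \eta a = T_a^{**}(\eta) \in \Aw$ whenever $a \in \Aw$ and $\eta \in \Aw^{**}$.
\end{proof}

\section{Algebras that are weakly compact but not compact}

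Let $1 = a_0 \leq a_1 \leq a_2 \leq \cdots$ be real numbers with $a_{n+m} \geq a_n a_m$ for all $n, m$. The associated {\em staircase weight} is the nonincreasing weight given by $\omega(t) = 1/a_n$ for $n \leq t < n+1$. (In \cite{ABR} the $a_n$ are strictly increasing integers, but we shall not need this.)

\begin{theorem}[Almus, Blecher and Read] \label{main}
Let $\omega$ be a staircase weight, and suppose that for some sequence $(\epsilon_n)$ of positive numbers decreasing to $0$ we have
\begin{equation} \label{grow}
a_n \geq \frac{2^k}{\epsilon_{n-k}} \, a_k \, a_{n-k} , \qquad 1 \leq k \leq n-1 .
\end{equation}
Then the commutative operator algebra $\Aw$ has the following properties.
\begin{itemize}
\item [(1)] It is weakly compact, and is an ideal in its bidual.
\item [(2)] It is approximately unital, and is not compact.
\item [(3)] It is radical, and is not a reflexive Banach space.
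\item [(4)] It is topologically singly generated.
\end{itemize}
\end{theorem}

For (1), by Proposition \ref{fac} we need only check Wermer's condition. Let $0 \leq s \leq t$, with $t \in [n,n+1)$ and $s \in [k,k+1)$. Then $t - s < n-k+1$, so that $\omega(t-s) \geq 1/a_{n-k}$. Therefore
\begin{equation} \label{sum}
\int_0^t \Big( \frac{\omega(t)}{\omega(s) \, \omega(t-s)} \Big)^2 \, ds
\; \leq \; \sum_{k=0}^n \Big( \frac{a_k \, a_{n-k}}{a_n} \Big)^2
\; \leq \; 2 + \sum_{k=1}^{\infty} \frac{\epsilon_1^2}{4^k} \; < \; \infty .
\end{equation}
Here the terms with $k = 0$ or $k = n$ equal $1$, and we have applied (\ref{grow}) to the others. This proves (1).

Assertion (2) does not depend on (\ref{grow}):

\begin{lemma} \label{nc}
For any staircase weight $\omega$, the algebra $\Aw$ has a cai and is not compact.
\end{lemma}

\begin{proof}
Let $e_n = n \, \chi_{[0,1/n]}$, so that $\Vert M_{e_n} \Vert \leq \Vert e_n \Vert_1 = 1$. If $f \in C_c$ then $e_n * f \to f$ uniformly, with supports in a fixed bounded interval. Hence $M_{e_n} M_f \to M_f$ by (\ref{young}). By density, $(M_{e_n})$ is a cai.

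Now let $f = \chi_{[0,1/4]}$ and $h = f * f * f * f$. Then $h$ is nonzero and is supported in $[0,1]$. Write $R_n$ for translation to the right by $n$, and put $x_n = a_n M_{R_n f}$. Then $\Vert x_n \Vert \leq \frac{1}{4}$ by (\ref{young}), and
$$(M_f \, x_n \, M_f)(f) = a_n R_n h .$$
The function on the right is supported in $[n,n+1]$. So these vectors are mutually orthogonal in $L^2(\omega)$, and each has norm $\Vert h \Vert_2 > 0$. Thus $(M_f \, x_n \, M_f)$ has no norm convergent subsequence.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{main}]
Taking $k = n-1$ in (\ref{grow}) shows that $a_n / a_{n-1} \to \infty$. Hence $a_n^{1/n} \to \infty$, and so
\begin{equation} \label{rad}
\lim_{t \to \infty} \omega(t)^{1/t} = 0 .
\end{equation}

(3) \ Any $f \in C_c$ vanishes on $[0,\delta]$ for some $\delta > 0$, and then its $n$th convolution power $f^{*n}$ vanishes on $[0, n \delta]$. Since $\omega$ is nonincreasing, (\ref{young}) and (\ref{rad}) give
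$$\Vert M_f^n \Vert^{1/n} \leq \Vert f^{*n} \Vert_1^{1/n} \leq \omega(n \delta)^{1/n} \int_0^\infty |f(t)| \, dt \longrightarrow 0 .$$
A character of $\Aw$ would therefore vanish on a dense set, so $\Aw$ is radical. If it were reflexive, then its cai would have a weak cluster point, and this would be an identity. But a nonzero radical algebra has no identity.

(4) \ By (\ref{rad}) we have $\int_0^\infty e^{rt} \, \omega(t) \, dt < \infty$ for all $r \geq 0$. In particular the constant function $u = 1$ lies in $L^1(\omega)$, and its powers are $u^{*(n+1)}(t) = t^n/n!$. Suppose that a bounded functional on $L^1(\omega)$ annihilates all of these powers, and write it as $f \mapsto \int_0^\infty f \varphi \, \omega \, dt$ with $\varphi \in L^\infty(\Rdb_+)$. By dominated convergence,
$$\int_0^\infty e^{iyt} \, \varphi(t) \, \omega(t) \, dt = \sum_{n=0}^\infty \, (iy)^n \int_0^\infty \frac{t^n}{n!} \, \varphi(t) \, \omega(t) \, dt = 0 , \qquad y \in \Rdb .$$
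The Fourier transform is one-to-one on $L^1(\Rdb)$, so $\varphi = 0$ almost everywhere. By the Hahn--Banach theorem the powers of $u$ span a dense subspace of $L^1(\omega)$. Hence $M_u$ generates $\Aw$, by (\ref{young}).
\end{proof}

{\bf Remarks.} 1) \ The proof did not use that $\epsilon_n \to 0$. In fact it gives all the conclusions of Theorem \ref{main} for any staircase weight such that
$$\sup_n \, \sum_{k=0}^n \Big( \frac{a_k \, a_{n-k}}{a_n} \Big)^2 < \infty \qquad \text{and} \qquad a_n^{1/n} \to \infty .$$
For example one may take $a_n = n!$, since $\sum_{k=0}^n \binom{n}{k}^{-2} \leq 2 + (n-1)/n^2$ for $n \geq 1$. This sequence does not satisfy (\ref{grow}), which forces $a_n/a_{n-1}$ to grow at least exponentially.

\smallskip

2) \ The inequality $a_{n+m} \geq a_n a_m$, which makes $\omega$ a weight, follows from (\ref{grow}) if $\epsilon_1 \leq 2$. If $\epsilon_1 > 2$ it may still be omitted from the hypotheses. In that case (\ref{grow}) gives $\omega(s+t) \leq \frac{\epsilon_1}{2} \, \omega(s) \omega(t)$, which puts a factor $\frac{\epsilon_1}{2}$ into (\ref{young}). The value of this constant mattered only for the bound $\Vert M_{e_n} \Vert \leq 1$. That bound remains true, because $M_{e_n}$ is an average of right translations, and these are contractions on $L^2(\omega)$ when $\omega$ is nonincreasing.

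\end{document}
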